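\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of uncertainty principles for short--time
Fourier transforms on finite Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krahmer, Pfander, and Rashkov showed that, for a group of prime order
$p$ and almost every window, the supports of a nonzero function and of
its short--time Fourier transform have together at least $p^2+1$
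elements, and that all support sizes permitted by this inequality occur.
We prove this by counting the edges of a forest. The argument uses an
explicit rational window and does not assume Chebotarev's theorem. The
same count yields, and improves, their bound for arbitrary finite
Abelian groups.
\end{abstract}

\section{Introduction}

A nonzero function on a finite Abelian group and its Fourier transform
cannot both have small support. The product of the two support sizes is
at least the order of the group \cite{DS89}. If the order is a prime $p$,
their sum is at least $p+1$ \cite{Tao05}, a statement equivalent to
Chebotarev's theorem that the Fourier matrix of order $p$ has no zero
minor. Meshulam derived from this a bound for all groups in terms of the
divisors of their order \cite{Mes06}.

Krahmer, Pfander, and Rashkov \cite{KPR06} found counterparts of the last
two results for the short--time Fourier transform with a well-chosen
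window. Their theorem for prime order rests on the result of Lawrence,
Pfander, and Walnut that a generic Gabor matrix in prime dimension has no
zero minor \cite{LPW05}. To prove that result, one expands each minor as
a polynomial in the window and selects a monomial by a recursive rule.
One then shows that this monomial is well defined and comes from only one
term of a block Laplace expansion, and applies Chebotarev's theorem to
its coefficient; see the account in \cite[Section~2]{Mal15}. Later
constructions \cite{Mal15,ABH22,Li26} reach cyclic groups of composite
order. They concern the minors of maximal size, however, and the resulting
bound does not depend on the support of the analyzed function. The theorem
of \cite{KPR06} for general groups is obtained from the prime case by an
induction over subgroups, using tensor product windows and a
submultiplicativity inequality from \cite{Mes06}.

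Our aim is to prove both theorems directly. We fix one window and ask, for
each translation, which terms of the sum defining the short--time Fourier
transform are largest in the $p$-adic sense. Multiplying two inequalities
shows that these terms form the edges of a forest, so there are few of
them. This observation replaces both the analysis of determinants and the
induction over subgroups. For general groups nothing more is needed. For
prime order we add one lemma, whose proof is essentially Frenkel's proof
of Chebotarev's theorem \cite{Fre04}. The only fact we import is the
textbook statement that the $p$-adic absolute value extends from $\Q$ to
larger fields.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:main} begins
with the forest lemma. Groups of prime order are treated in
Section~\ref{sec:prime} (Theorem~\ref{thm:prime}) and general groups in
Section~\ref{sec:general} (Theorem~\ref{thm:general}). The remaining parts
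are not needed for these proofs: Section~\ref{sec:outlook} records a
refinement, and Section~\ref{sec:applications} recovers the theorem of
\cite{LPW05}.

\section{Background and Notation}\label{sec:background}

We write $|A|$ for the cardinality of a set $A$, and
$\|f\|_0=|\supp f|$ for the number of points at which a function $f$ is
nonzero.

\subsection{Short--time Fourier transforms on finite Abelian groups}

Let $G$ be a finite Abelian group with dual group $\widehat G$, and let
$\langle\xi,y\rangle$ be the value of $\xi\in\widehat G$ at $y\in G$. The
Fourier transform of $f\in\C^G$ and its short--time Fourier transform with
window $g\in\C^G$ are
\[
 \widehat f(\xi)=\sum_{y\in G}f(y)\,\overline{\langle\xi,y\rangle},
 \qquad
 V_gf(x,\xi)=\sum_{y\in G}f(y)\,\overline{g(y-x)}\;
 \overline{\langle\xi,y\rangle},
\]
where $x\in G$ and $\xi\in\widehat G$. By the following standard
observation, also used in \cite{LPW05,KPR06}, it suffices to find one good
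window.

\begin{proposition}\label{prop:generic}
Let $1\le k\le|G|$ and $1\le l\le|G|^2$. If one window $g$ satisfies
$\|V_gf\|_0\ge l$ for all $f$ with $0<\|f\|_0\le k$, then almost every
window does.
\end{proposition}

\begin{proof}
The condition says that every submatrix of the matrix of $V_g$ with $k$
columns and $|G|^2-l+1$ rows has rank $k$. If it holds for one window,
then each of these finitely many submatrices has a $k\times k$ minor which
is a nonzero polynomial in $\overline g$. Such a polynomial vanishes only
on a null set.
\end{proof}

\subsection{The $p$-adic absolute value}\label{sec:padic}

Let $p$ be a prime. There is a function $|\cdot|_p:\C\to[0,\infty)$,
vanishing only at $0$, such that
\[
 |ab|_p=|a|_p\,|b|_p,\qquad |a+b|_p\le\max\{|a|_p,|b|_p\},\qquad
 |p|_p=1/p.
\]
Indeed, the $p$-adic absolute value extends to the algebraic closure of
$\Q_p$ \cite[Chapter~XII]{Lan02}, and that field is isomorphic to $\C$.
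This device is familiar from Monsky's work \cite{Mon70}; see
Remark~\ref{rem:cyclotomic} for a more concrete alternative.

Roots of unity have absolute value $1$, and a sum cannot vanish if one of
its terms has strictly larger absolute value than all the others. The
non-units of the ring $\Ocal=\{a:|a|_p\le1\}$ form the ideal
$\{a:|a|_p<1\}$, which contains $p$. The quotient is therefore a field $K$
of characteristic $p$. We write $\widetilde a\in K$ for the residue of
$a\in\Ocal$. If $\zeta^p=1$, then
$(\widetilde\zeta-1)^p=\widetilde\zeta^{\,p}-1=0$, so that
$\widetilde\zeta=1$.

\section{Uncertainty principles for short--time Fourier transforms}
\label{sec:main}

Fix a prime $p$ and any enumeration $y_0,y_1,\dots,y_{|G|-1}$ of $G$. Our
window is
\begin{equation}\label{eq:window}
 \gamma(y_j)=p^{-2^j},\qquad j=0,1,\dots,|G|-1.
\end{equation}
Put $w(y)=|\gamma(y)|_p$, so that $w(y_j)=p^{2^j}$. We shall use only that
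$\gamma$ is real, that $w>1$, and that
\begin{equation}\label{eq:gap}
 w(u)\le\sqrt{w(v)}\qquad\text{whenever } u\ne v \text{ and } w(u)\le w(v).
\end{equation}

Let $f\in\C^G\setminus\{0\}$. For $x\in G$, the function
$V_\gamma f(x,\cdot)$ is the Fourier transform of
\[
 h_x(y)=f(y)\,\gamma(y-x).
\]
Let $S_x$ be the set of those $y$ at which
$|h_x(y)|_p=|f(y)|_p\,w(y-x)$ attains its maximum. It is a nonempty subset
of $\supp f$.

\begin{lemma}\label{lem:forest}
For every $f\in\C^G\setminus\{0\}$ we have
$\displaystyle\sum_{x\in G}\bigl(|S_x|-1\bigr)\le\|f\|_0-1$.
\end{lemma}

\begin{proof}
Form the bipartite graph with left vertices $x\in G$, right vertices
$y\in\supp f$, and an edge between $x$ and $y$ if $y\in S_x$. It has
$|G|+\|f\|_0$ vertices and $\sum_x|S_x|$ edges. A forest has fewer edges
than vertices, so it suffices to show that there is no cycle.

Suppose there is one. Choose a left vertex $x$ and a right vertex $y$ on
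the cycle, adjacent or not, for which $w(y-x)$ is largest. Each of them has
two neighbors on the cycle, so the cycle contains a vertex $y'\ne y$ with
$y'\in S_x$ and a vertex $x'\ne x$ with $y\in S_{x'}$. Thus
\begin{align*}
 |f(y)|_p\,w(y-x)&\le|f(y')|_p\,w(y'-x),\\
 |f(y')|_p\,w(y'-x')&\le|f(y)|_p\,w(y-x').
\end{align*}
We multiply these inequalities and cancel $|f(y)f(y')|_p\neq0$ to get
\[
 w(y-x)\,w(y'-x')\le w(y'-x)\,w(y-x').
\]
By the choice of $(x,y)$ and by \eqref{eq:gap}, each factor on the right is
at most $\sqrt{w(y-x)}$. Hence $w(y'-x')\le1$, contrary to $w>1$.
\end{proof}

The ingredients of this lemma have precedents. Passing to an extreme entry
of the window is also the first step of the recursive rule in
\cite{LPW05}, and windows consisting of powers of one number appear in
\cite{Mal15}. Almeida, Napp, and Pinto use doubling exponents to make one
term of a determinant dominate \cite{ANP13,ANP16}. Graphs that record where
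maxima are attained, and their acyclicity for generic weights, are standard
in tropical convexity \cite{DeS04}.

\subsection{Groups of prime order}\label{sec:prime}

Now let $G$ be the cyclic group $\Z_p=\{0,1,\dots,p-1\}$, where $p$ is the
prime used in \eqref{eq:window}. Apart from the explicit window, the
following is the theorem of \cite[Section~4.1]{KPR06}.

\begin{theorem}\label{thm:prime}
For $g=\gamma$, and for almost every $g\in\C^{\Z_p}$, we have
\begin{equation}\label{eq:prime}
 \|f\|_0+\|V_gf\|_0\ge p^2+1
 \qquad\text{for all } f\in\C^{\Z_p}\setminus\{0\}.
\end{equation}
If $g$ satisfies \eqref{eq:prime}, then every pair $(k,l)$ of integers with
$1\le k\le p$, $1\le l\le p^2$, and $k+l\ge p^2+1$ equals
$(\|f\|_0,\|V_gf\|_0)$ for some $f$.
\end{theorem}

The inequality of \cite{Tao05} says that $\widehat h$ has fewer zeros than
$h$ has nonzero entries. Its proof by Frenkel \cite{Fre04}, found
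independently in \cite{GGI05}, shows that only the $p$-adically largest
entries need to be counted. We give the argument in full.

\begin{lemma}\label{lem:zeros}
Let $h\in\C^{\Z_p}\setminus\{0\}$, and let $S$ be the set on which $|h|_p$
attains its maximum. Then $\widehat h$ has at most $|S|-1$ zeros.
\end{lemma}

\begin{proof}
Scale $h$ so that the maximum is $1$, and put $s=|S|$. The values of
$\widehat h$ are the values of $P(z)=\sum_{y=0}^{p-1}h(y)z^y\in\Ocal[z]$ at
the $p$-th roots of unity. Suppose that $P$ vanishes at $s$ of these, say
$\zeta_1,\dots,\zeta_s$. Then the monic polynomial $\prod_i(z-\zeta_i)$
divides $P$ in $\Ocal[z]$. Taking residues, we find that $(z-1)^s$ divides
$\sum_{y\in S}\widetilde{h(y)}\,z^y$ in $K[z]$. Applying
$(z\,\frac{d}{dz})^j$ and setting $z=1$ gives
\[
 \sum_{y\in S}\widetilde{h(y)}\,y^j=0,\qquad j=0,1,\dots,s-1.
\]
The elements of $S$ are distinct in $K$, so this Vandermonde system forces
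$\widetilde{h(y)}=0$ for $y\in S$. But $|h(y)|_p=1$ on $S$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $f\ne0$. By Lemma~\ref{lem:zeros}, the function
$V_\gamma f(x,\cdot)=\widehat{h_x}$ has at most $|S_x|-1$ zeros. By
Lemma~\ref{lem:forest}, $V_\gamma f$ then has at most $\|f\|_0-1$ zeros in
all. This is \eqref{eq:prime} for $g=\gamma$.
Proposition~\ref{prop:generic}, with $l=p^2+1-k$ for $k=1,\dots,p$, extends
it to almost every $g$.

For the second statement, consider the $p$ linear forms $f\mapsto f(y)$ and
the $p^2$ linear forms $f\mapsto V_gf(x,\xi)$. By \eqref{eq:prime}, at most
$p-1$ of these forms vanish at a given $f\ne0$, so any $p$ of them are
linearly independent. Select $p-k$ forms of the first kind and $p^2-l$ of
the second, at most $p-1$ in all, and let $U$ be their common kernel. No
other form lies in their span, so no other form vanishes identically on
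$U$. Since $U$ is not a finite union of proper subspaces, there is an
$f\in U$ at which only the selected forms vanish. It satisfies $\|f\|_0=k$
and $\|V_gf\|_0=l$.
\end{proof}

\begin{remark}\label{rem:cyclotomic}
Extending $|\cdot|_p$ to all of $\C$ is only a convenience. Prescribing
zeros of $f$ and $V_\gamma f$ is a homogeneous linear system over
$\Q(\omega)$, $\omega=e^{2\pi i/p}$. Hence it suffices to prove
\eqref{eq:prime} for $g=\gamma$ and $f$ with values in $\Q(\omega)$. There
$|\cdot|_p$ simply measures divisibility by $1-\omega$, and the residue
field has $p$ elements.
\end{remark}

\subsection{Groups of non-prime order}\label{sec:general}

Let $G$ be an arbitrary finite Abelian group, and let $p$ in
\eqref{eq:window} be any prime. The quantity studied in
\cite[Section~4.2]{KPR06} is
\[
 \phi(G,k)=\max_{g\ne0}\ \min_{0<\|f\|_0\le k}\|V_gf\|_0,
 \qquad 1\le k\le|G|.
\]
The theorem proved there is the inequality between the outer terms of
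\eqref{eq:divisors} below. We obtain it without Theorem~\ref{thm:prime} or
Lemma~\ref{lem:zeros}.

\begin{theorem}\label{thm:general}
Let $n=|G|$. For $g=\gamma$, and for almost every $g\in\C^G$, we have
\begin{equation}\label{eq:general}
 \|V_gf\|_0\ge n\,(n+1-\|f\|_0)
 \qquad\text{for all } f\in\C^G\setminus\{0\}.
\end{equation}
Consequently, if $1\le k\le n$ and $d_1\le k\le d_2$ are the divisors of
$n$ nearest to $k$ from below and from above, then
\begin{equation}\label{eq:divisors}
 \phi(G,k)\ \ge\ n\,(n+1-k)\ \ge\ \frac{n^2}{d_1d_2}\,(d_1+d_2-k).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forest}, we have $|S_x|=1$ for at least $n+1-\|f\|_0$
elements $x$. For such $x$ and each of the $n$ characters $\xi$, one term
of $V_\gamma f(x,\xi)=\sum_y h_x(y)\overline{\langle\xi,y\rangle}$ is
$p$-adically larger than all the others, so the sum is nonzero. This proves
\eqref{eq:general} for $\gamma$, and Proposition~\ref{prop:generic} gives
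it for almost every $g$.

Only the second inequality in \eqref{eq:divisors} remains. For fixed
$d_1,d_2$ both sides are affine in $k$, so it suffices to check it at
$k=d\in\{d_1,d_2\}$. There it reads $n+1-d\ge n/d$, that is,
$(d-1)(n-d)\ge0$.
\end{proof}

For $n=6$ and $k=1,\dots,6$, for example, the middle term of
\eqref{eq:divisors} takes the values $36,30,24,18,12,6$, and the right-hand
term the values $36,18,12,10,8,6$.

\subsection{Outlook}\label{sec:outlook}

In the last proof we discarded every $x$ with $|S_x|>1$. Any bound on the
number of zeros for these translations can be combined with
Lemma~\ref{lem:forest}. The case $|S_x|=2$ already leads to the following
result, which is proved in the appendix.

\begin{proposition}\label{prop:half}
For every Abelian group $G$ of order $n$ and $1\le k\le n$, we have
$\phi(G,k)\ge n^2-\frac n2(k-1)$. Equality holds if
$G=\Z_2\times\dots\times\Z_2$ and $k$ divides $n$.
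\end{proposition}

We do not determine $\phi(G,k)$ for general $G$ and $k$.

\section{Applications}\label{sec:applications}

The theorem of \cite{LPW05}, on which the original proof of
Theorem~\ref{thm:prime} was based, now follows as a consequence, and with a
rational window.

\begin{corollary}
Let $G=\Z_p$. For $g=\gamma$, and for almost every $g$, the $p^2\times p$
matrix of $V_g$ has no zero minor.
\end{corollary}

\begin{proof}
A singular $d\times d$ submatrix would give an $f\ne0$ with $\|f\|_0\le d$
and $\|V_gf\|_0\le p^2-d$, contrary to \eqref{eq:prime}.
\end{proof}

In particular, every $f\in\C^{\Z_p}$ is determined by any $p$ values of
$V_\gamma f$, so the Gabor frame generated by $\gamma$ is maximally robust
to erasures. This is a statement about exact recovery only, as the entries
of $\gamma$ differ too much in size for numerical use.

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:half}}

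Choose a prime $p$ that does not divide $n$. Then $z^n-1$ has no multiple
root in $K$, so distinct $n$-th roots of unity have distinct residues. By
Lemma~\ref{lem:forest}, it suffices to show that $\widehat{h_x}$ has at
most $\frac n2(|S_x|-1)$ zeros. We have seen this for $|S_x|=1$, and it is
trivial for $|S_x|\ge3$. If $S_x=\{y,y'\}$ and $\widehat{h_x}(\xi)=0$, then
$\langle\xi,y-y'\rangle$ has the same residue as $-h_x(y)/h_x(y')$. This
determines $\langle\xi,y-y'\rangle$. The zeros therefore lie in one coset
of a proper subgroup of $\widehat G$, and there are at most $n/2$ of them.

For the equality we use a cancellation from \cite[Section~3]{Mal18}. Let
$G=\Z_2\times\dots\times\Z_2$, let $H$ be a subgroup of order $k$, and let
$g\ne0$. Choose a coset of $H$ on which $g$ does not vanish identically,
and let $f$ equal $\overline g$ on this coset and $0$ elsewhere. If
$x\in H$ and $\langle\xi,x\rangle=-1$, then the terms of $V_gf(x,\xi)$
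indexed by $y$ and $y+x$ cancel. There are $\frac n2(k-1)$ such pairs
$(x,\xi)$, so $\|V_gf\|_0\le n^2-\frac n2(k-1)$, while
$0<\|f\|_0\le k$. \qed

\end{document}
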